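\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\ann}{{\rm ann}}
\def\KK{{\mathbb K}}

\begin{document}
\title{Incidence algebras and thin representations via composition series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iovanov and Koffi proved that a finite dimensional pointed algebra is the incidence algebra of a poset if and only if it has a faithful thin module, if and only if it is acyclic and has a faithful distributive module. We prove this in about one page, over any field, using only linear algebra and the Jordan--H\"older theorem. Sorting a composition series shows that a distributive module over an acyclic algebra is thin. Two explicit formulas then produce the diagonal matrix units inside the algebra. No deformations, cohomology, projective modules, radicals or lifting of idempotents are involved. We also give short, independent proofs of their theorems on deformations of incidence algebras and on modules with finitely many orbits.
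\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

The incidence algebra $I(P,\KK)$ of a finite poset $P$ over a field $\KK$ is the span of the matrix units $E_{xy}$ with $x\leq y$ in $P$. It acts on the space $\KK^P$ of column vectors, its {\it defining representation}. This module is faithful, its lattice of submodules is distributive, and no composition factor occurs in it twice. It is natural to ask whether incidence algebras can be recognized by the existence of such a module.

Feinberg \cite{F1,F2} gave an answer in terms of faithful distributive modules, under additional hypotheses on the algebra. The submodules of a module without repeated composition factors have also long been described by diagrams and posets; see \cite{Al,Mu}. The characterization that concerns us is due to Iovanov and Koffi \cite{IK}. It is the basis of their result that every thin module comes from an incidence algebra, and they obtain it from a deformation theory of incidence algebras. Our goal is to derive it directly from the definitions.

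Section \ref{s.thin} contains the entire proof, and Section \ref{s.app} its applications. Sections \ref{s.def} and \ref{s.orb} treat the two other theorems stated in the introduction of \cite{IK}; they are not needed for the main proof. Numbered references to \cite{IK}, and comparisons with it, refer to the arXiv version.

\subsection{{\sc The results}}

The main theorem is the following \cite[Theorems 1.3 and 5.8]{IK}. The field is assumed infinite in \cite{IK}; here it is arbitrary.

\begin{theorem}[Iovanov--Koffi]\label{t.main}
For a finite dimensional pointed $\KK$-algebra $A$, the following conditions are equivalent.
\begin{enumerate}
\item $A\cong I(P,\KK)$ for a finite poset $P$.
\item $A$ is acyclic, and some faithful $A$-module is distributive.
\item Some faithful $A$-module is thin.
\item Some faithful $A$-module has every simple $A$-module as a composition factor exactly once.
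\end{enumerate}
\end{theorem}

The substance lies in (2)$\Rightarrow$(3) and (3)$\Rightarrow$(1). In \cite{IK}, the first is proved with projective covers \cite[Proposition 5.1]{IK}. For the second, the indecomposable projectives are embedded in the thin module, which shows that $A$ is locally hereditary and semidistributive. Hence $A$ is an incidence algebra twisted by a $2$-cocycle \cite[Theorem 5.7]{IK}, and this cocycle is shown to be a coboundary \cite[Theorem 5.2]{IK}.

A shorter proof can be assembled from known pieces, and it is the closest to ours. Krause \cite[Lemmas 2.1 and 2.2]{Kr} obtains (2)$\Rightarrow$(3), in any length category, by relating radical layers to paths in the Ext quiver. For (3)$\Rightarrow$(1), one can decompose $A/{\rm rad}\,A$, lift its primitive idempotents to orthogonal idempotents $e_S$ of $A$, and use the formula $\dim e_SM=[M:S]$ to see that they act as diagonal matrix units. One concludes with the well known fact that a matrix algebra containing the diagonal matrices is spanned by matrix units; see \cite[Proposition 3.1]{GT}, and \cite[Lemma 7.2]{IK} for a version for quivers.

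Our proof keeps only this last fact, which takes one line, and removes the structure theory that precedes it. Each of the two implications becomes one operation on a composition series.
\begin{itemize}
\item For (2)$\Rightarrow$(3), we take the lexicographically least composition series. Its factors are strictly increasing, and hence distinct.
\item For (3)$\Rightarrow$(1), we write down the diagonal matrix units as elements of $A$, by formulas (\ref{e.u}) and (\ref{e.E}) below.
\end{itemize}
These devices are familiar from other settings, and we claim no novelty for them individually. Exchanging two adjacent factors when their extension splits is standard. The product (\ref{e.u}) is the one used to prove the Cayley--Hamilton theorem for triangular matrices, and (\ref{e.E}) is modeled on the usual way of making idempotents orthogonal. Our contribution is to show that they suffice for the whole theorem.

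\subsection{Applications}

The proof constructs a basis of the thin module along with the incidence algebra. Thus the generic description of thin modules \cite[Theorem 6.1]{IK} needs no further argument (Corollary \ref{c.generic}). The same formulas also apply to algebras that are not basic (Corollary \ref{c.schur}).

\subsection{Notations and conventions}

Algebras are associative, unital and finite dimensional over a field $\KK$. Modules are left modules and, except in Remark \ref{r.inf} and Section \ref{s.orb}, finite dimensional. An algebra $A$ is {\it pointed} (or basic pointed) if its simple modules are one dimensional. It then acts on each simple module through an algebra map $\chi:A\to\KK$, which determines that module up to isomorphism.

A module is {\it thin} if its composition factors are pairwise non-isomorphic. It is {\it distributive} if $Z\cap(X+Y)=(Z\cap X)+(Z\cap Y)$ for all submodules $X,Y,Z$. Distributivity passes to subquotients, since their submodule lattices are intervals in the original lattice.

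The {\it Ext quiver} of $A$ has the isomorphism classes of simple modules as vertices. There is an arrow $T\to S$ when some exact sequence $0\to S\to N\to T\to 0$ does not split. The algebra is {\it acyclic} if this quiver has no oriented cycle, and in particular no loop.

\section{Thin representations and incidence algebras}\label{s.thin}

We first pass from distributive modules to thin ones.

\begin{proposition}\label{p.sort}
A distributive module $M$ over an acyclic algebra is thin.
\end{proposition}

\begin{proof}
Number the simple modules $S_1,\dots,S_r$ so that every arrow $S_q\to S_p$ has $p<q$. Choose a composition series $0=M_0\subset\dots\subset M_n=M$, with $M_i/M_{i-1}\cong S_{c_i}$, for which $(c_1,\dots,c_n)$ is lexicographically least. We claim that $c_1<\dots<c_n$.

Suppose that $c_{i+1}\leq c_i$. Then there is no arrow $S_{c_{i+1}}\to S_{c_i}$, so
$$M_{i+1}/M_{i-1}=X\oplus Y,\qquad X=M_i/M_{i-1},\quad Y\cong S_{c_{i+1}}.$$
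If $c_{i+1}<c_i$, replacing $M_i$ by the preimage of $Y$ gives a smaller sequence, contrary to our choice. If $c_{i+1}=c_i$, the graph of an isomorphism $X\to Y$ is a non-zero submodule $Z\subseteq X+Y$ with $Z\cap X=Z\cap Y=0$, contrary to distributivity.
\end{proof}

Next we pass from thin modules to incidence algebras.

\begin{proposition}\label{p.units}
Let $M$ be a thin module over a pointed algebra $A$. In a suitable basis of $M$, the image of $A$ in $\End_\KK(M)$ is equal to $I(P,\KK)$ for some poset $P$.
\end{proposition}

\begin{proof}
Replace $A$ by its image. Let $0=M_0\subset\dots\subset M_n=M$ be a composition series, and let $A$ act on $M_i/M_{i-1}$ through $\chi_i:A\to\KK$. The $\chi_i$ are distinct because $M$ is thin.

Fix $i$. For each $j<i$, choose $a_j\in A$ with $\chi_j(a_j)=0$ and $\chi_i(a_j)=1$: take any element on which $\chi_i$ and $\chi_j$ differ, subtract a scalar, and rescale. Put
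\begin{equation}\label{e.u}
u_i=a_1a_2\cdots a_{i-1}\qquad (u_1=1).
\end{equation}
Then $\chi_i(u_i)=1$, and $u_iM_{i-1}=0$ because $a_jM_j\subseteq M_{j-1}$. Take $w\in M_i\setminus M_{i-1}$ and set $v_i=u_iw$. Since $v_i-w\in M_{i-1}$, we have $v_i\in M_i\setminus M_{i-1}$ and $u_iv_i=u_iw=v_i$.

Thus $v_1,\dots,v_n$ is a basis of $M$ in which $A$ consists of upper triangular matrices. As $u_i$ kills $v_1,\dots,v_{i-1}$ and fixes $v_i$,
\begin{equation}\label{e.E}
E_{ii}=u_i\Big(1-\sum_{j>i}E_{jj}\Big).
\end{equation}
Taking $i=n,n-1,\dots,1$ in turn, we see that every $E_{ii}$ lies in $A$.

For $b=(b_{ij})\in A$ we now have $b_{ij}E_{ij}=E_{ii}bE_{jj}\in A$, so $A$ is spanned by the matrix units it contains. Write $i\preceq j$ when $E_{ij}\in A$. This relation is reflexive by (\ref{e.E}), transitive because $E_{ij}E_{jk}=E_{ik}$, and antisymmetric because $A$ is upper triangular. Hence $A=I(P,\KK)$ for $P=(\{1,\dots,n\},\preceq)$.
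\end{proof}

\subsection*{Proof of the theorem}

(2)$\Rightarrow$(3) is Proposition \ref{p.sort}, and (3)$\Rightarrow$(1) is Proposition \ref{p.units}.

(3)$\Leftrightarrow$(4). If $M$ is faithful, then $A$ embeds in $M^{\dim M}$ by acting on a basis. Every simple module is a quotient of $A$, so it occurs in $M$ at least once.

(1)$\Rightarrow$(2). Let $A=I(P,\KK)$. The defining representation is faithful. Its submodules are stable under the $E_{xx}$, so each is spanned by a subset of the standard basis. Sums and intersections of submodules correspond to unions and intersections of these subsets, so the module is distributive.

It remains to check that $A$ is acyclic. An algebra map $A\to\KK$ sends exactly one $E_{xx}$ to $1$ and the others to $0$. It therefore kills $E_{yz}=E_{yy}E_{yz}E_{zz}$ unless $y=z=x$. Denote the corresponding simple module by $S_x$. Suppose that $0\to S_x\to N\to S_y\to 0$ does not split. Applying $E_{yy}$ to a vector outside $S_x$ gives $w\notin S_x$ with $E_{yy}w=w$. The line $\KK w$ is not a submodule, and $E_{zt}w=0$ for $t\neq y$, so $E_{zy}w\neq 0$ for some $z<y$. This vector lies in $S_x$, since $E_{zy}$ kills $S_y$, and it is fixed by $E_{zz}$. Hence $x=z<y$. Every arrow of the Ext quiver thus goes strictly down in $P$, and there is no oriented cycle. \qed

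\begin{remark}\label{r.inf}
Allowing infinite dimensional modules in (2) changes nothing. By Proposition \ref{p.sort}, every finitely generated submodule of a distributive module is thin. Its dimension is then at most the number of simple $A$-modules, so the same bound holds for the whole module.
\end{remark}

\section{Applications}\label{s.app}

\subsection*{Generic description of thin modules}

Neither proposition assumes that $M$ is faithful. Together they give \cite[Theorem 6.1]{IK} at once.

\begin{corollary}\label{c.generic}
Let $M$ be a module over a pointed algebra $A$. Suppose that $M$ is thin, or that $M$ is distributive and $A$ is acyclic. Then there is an isomorphism $A/\ann(M)\cong I(P,\KK)$, for some poset $P$, under which $M$ is the defining representation.
\end{corollary}

\subsection*{Structural matrix algebras}

The definition of $I(P,\KK)$ makes sense for any finite quasi-ordered set $P$. We recover \cite[Corollary 5.9]{IK}.

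\begin{corollary}\label{c.schur}
Suppose that $\End_A(S)=\KK$ for every simple $A$-module $S$. Then each of the conditions {\rm (2)} and {\rm (3)} of Theorem \ref{t.main} holds if and only if $A$ is the incidence algebra of a finite quasi-ordered set.
\end{corollary}

\begin{proof}
The incidence algebra of a quasi-ordered set is Morita equivalent to that of the associated poset, so it is acyclic. Its defining representation is distributive as before, so it satisfies (2). Proposition \ref{p.sort} gives (2)$\Rightarrow$(3).

Now let $M$ be faithful and thin, with composition factors $T_i=M_i/M_{i-1}$. By the density theorem, $A\to\prod_i\End_\KK(T_i)$ is surjective. In (\ref{e.u}) we may therefore choose $a_j$ acting as $0$ on $T_j$ and as $1$ on $T_i$. Then $V_i=u_iM_i$ is a complement to $M_{i-1}$ in $M_i$, fixed pointwise by $u_i$. Formula (\ref{e.E}) holds for the projections $e_i$ of $M=\bigoplus_iV_i$, so these lie in $A$. For $b\in A$, the element $e_ibe_i$ acts on $V_i\cong T_i$ as $b$ acts on $T_i$, whence $e_iAe_i=\End_\KK(V_i)$. After choosing bases of the $V_i$, all diagonal matrix units lie in $A$. The last paragraph of the proof of Proposition \ref{p.units} now applies, without the antisymmetry.
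\end{proof}

\section{Deformations of incidence algebras}\label{s.def}

A {\it deformation} of $I(P,\KK)$ is an algebra with a basis $(f_{xy})_{x\leq y}$ such that $f_{xy}f_{yz}=\lambda(x,y,z)f_{xz}$ with $\lambda(x,y,z)\in\KK^\times$, and $f_{xy}f_{tz}=0$ for $y\neq t$. An algebra is {\it locally hereditary} if local submodules of indecomposable projective modules are projective. It is {\it semidistributive} if its regular module is a direct sum of distributive modules. By the Krull--Schmidt theorem, this means that every indecomposable projective is distributive.

The following is \cite[Theorems 1.2 and 5.7]{IK}.

\begin{theorem}\label{t.def}
For a pointed algebra $A$ over an infinite field, the following conditions are equivalent, with either left or right modules.
\begin{enumerate}
\item $A$ is a deformation of the incidence algebra of a finite poset.
\item $A$ is locally hereditary and semidistributive.
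\item $A$ is locally hereditary and has finitely many two-sided ideals.
\item Between indecomposable projective modules, all $\Hom$ spaces have dimension at most one, and composites of non-zero maps are non-zero.
\end{enumerate}
\end{theorem}

In \cite{IK}, condition (3) is handled by an induction on the number of simple modules \cite[Theorem 3.4]{IK}. We replace that induction, and the criterion for distributivity, by the identities (\ref{e.corner}) below. The step (4)$\Rightarrow$(1) is the same as in \cite{IK}. Reading ideals off the spaces $eAf$ is a classical method; for earlier work on algebras with finitely many ideals, see \cite{Ja} and, in the hereditary case, \cite{Cl}.

Since the statement concerns projective modules, we use their standard description \cite[Chapter I]{ASS}. Let $J$ be the radical of $A$, write $1=\sum_xe_x$ with primitive orthogonal idempotents $e_x$, and put $A_{xy}=e_xAe_y$. The $Ae_x$ are the indecomposable projectives, and the local modules are their non-zero quotients. Right multiplication identifies $A_{xy}$ with $\Hom_A(Ae_x,Ae_y)$. As $A$ is pointed, $A_{xx}=\KK e_x+e_xJe_x$, and $A_{xy}\subseteq J$ for $x\neq y$. Condition (4) says that $\dim A_{xy}\leq 1$ for all $x,y$, and that
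\begin{equation}\tag{$*$}
ab\neq 0\quad\text{whenever}\quad 0\neq a\in A_{xy},\ \ 0\neq b\in A_{yz}.
\end{equation}

\begin{lemma}\label{l.lh}
$A$ is locally hereditary if and only if $(*)$ holds. In that case $A_{xx}=\KK e_x$ for all $x$, and the relation $A_{xy}\neq0$ is a partial order on the indices.
\end{lemma}

\begin{proof}
The local submodules of $Ae_z$ are the images of the maps $Ae_y\to Ae_z$, $a\mapsto ab$, with $0\neq b\in A_{yz}$. Since $Ae_y$ is indecomposable, such an image is projective exactly when the map is injective. The kernel is a left ideal, so it is the sum of its intersections with the $A_{xy}$. This proves the first assertion.

Under $(*)$, the ring $A_{xx}$ has no non-zero nilpotent element, so $e_xJe_x=0$. The relation is reflexive, and transitive by $(*)$. For $x\neq y$ we have $A_{xy}A_{yx}\subseteq e_xJe_x=0$, so $(*)$ also gives antisymmetry.
\end{proof}

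\begin{proof}[Proof of Theorem \ref{t.def}]
Conditions (1) and $(*)$ are unchanged on passing to the opposite algebra, so it suffices to consider left modules.

(1)$\Rightarrow$(2),(3). The elements $e_x=\lambda(x,x,x)^{-1}f_{xx}$ are orthogonal idempotents. Both $e_xf_{xy}$ and $f_{xy}e_y$ are non-zero multiples of $f_{xy}$, so by idempotence they equal $f_{xy}$. Hence $\sum_xe_x=1$, and $A_{xy}$ is $\KK f_{xy}$ if $x\leq y$ and zero otherwise. In particular the $e_x$ are primitive and $(*)$ holds. Multiplication by the $e_x$ shows that every ideal, and every submodule of $Ae_y$, is spanned by the basis elements it contains. So there are finitely many ideals, and $Ae_y$ is distributive.

(2) or (3)$\Rightarrow$(4). By Lemma \ref{l.lh}, condition $(*)$ holds and $A_{xx}=\KK e_x$ for all $x$. Thus every subspace $U\subseteq A_{xy}$ satisfies
\begin{equation}\label{e.corner}
e_x(AU)=U,\qquad e_x(AUA)e_y=U.
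\end{equation}
Suppose that $a,b\in A_{xy}$ are linearly independent. By the second identity, the ideals $A(a+tb)A$, $t\in\KK$, are all distinct, so (3) fails. The submodule $Z=A(a+b)$ of $Ae_y$ lies in $Aa+Ab$. By the first identity, $e_x$ kills $Z\cap Aa$ and $Z\cap Ab$ but not $Z$. So $Ae_y$ is not distributive, and (2) fails.

(4)$\Rightarrow$(1). Order the indices as in Lemma \ref{l.lh}, and choose any non-zero $f_{xy}\in A_{xy}$ for $x\leq y$. These elements form a basis of $A$, and by $(*)$ they multiply as required.
\end{proof}

\section{Modules with finitely many orbits}\label{s.orb}

For completeness we include \cite[Theorems 1.1 and 2.2]{IK}. The first three implications below condense the arguments given there. The last one is different: it does not use the stable range lemma of Bass \cite[Lemma 6.4]{Bass}.

\begin{theorem}\label{t.orb}
Let $M$ be a module over a ring $R$ with group of units $U(R)$. Consider the following conditions.
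\begin{enumerate}
\item $U(R)$ has finitely many orbits on $M$.
\item $M$ has finitely many submodules.
\item $M$ has finite length, and no subquotient $T\oplus T$ with $T$ simple and $\End_R(T)$ infinite.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$, and all three are equivalent if $R$ is semilocal.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Every submodule is a union of orbits.

(2)$\Rightarrow$(3). Finite length is clear. The graphs of the endomorphisms of $T$ are distinct submodules of $T\oplus T$.

(3)$\Rightarrow$(2). Each isotypic component $T^m$ of the socle of $M$ has finitely many simple submodules, since either $m=1$ or $\Hom_R(T,T^m)$ is finite. Every non-zero submodule of $M$ contains one of these finitely many simple submodules $S$. By induction on length, each $M/S$ has finitely many submodules.

(2) and (3)$\Rightarrow$(1), for $R$ semilocal with radical $J$. By (2), it is enough to show that the generators of each cyclic submodule $N$ fall into finitely many orbits. If $N=Rx$, the orbit of $x$ contains $(1+J)x=x+JN$. It therefore suffices to show that $N/JN$ has finitely many orbits. Write $R/J=\prod_tM_{n_t}(D_t)$ with division rings $D_t$. The group $U(R)$ maps onto $\prod_tGL_{n_t}(D_t)$, whose factors act separately on the isotypic components of $N/JN$. If $D_t$ is finite, the corresponding component is finite. Otherwise it is zero or simple by (3), and has at most two orbits.
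\end{proof}

\begin{remark}
Camillo \cite{Ca} proved that a module is distributive if and only if it has no subquotient $T\oplus T$ with $T$ simple. Suppose that $R$ is an algebra, of any dimension, over an infinite field, or an Artin algebra without non-zero finite modules. Then every $\End_R(T)$ is infinite, so (3) says that $M$ is distributive of finite length. This is the last assertion of \cite[Theorem 1.1]{IK}. Finite length must be understood there, as the regular module of $\KK[t]$ shows.
\end{remark}

\end{document}
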